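\documentclass[aps,prd,onecolumn,eqsecnum,amsmath,amssymb,nofootinbib]{revtex4-1}

\def \d {{\rm d}}

\begin{document}

\title{\bf Regular completions of the Linet--Tian solution\\ in four and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
It is determined which Linet--Tian metrics with $\Lambda>0$ can form the vacuum region between two sources in a static, spatially closed space-time without singularities. In four dimensions, this is compatible with the null energy condition precisely when the mass parameter satisfies $0\le\sigma\le\frac14$. The necessity of this condition is proved with no assumption on the symmetry or topology of the sources. For $0<\sigma<\frac14$, both sources may be made of the same perfect fluid, with any of a wide class of equations of state, and a family is given in elementary functions. At the ends of the range, a single fluid torus suffices. In $D\ge5$ dimensions, with sources that are topologically solid tori, exactly one arc of the $(D-3)$-parameter family of exponents is allowed, up to relabelling. It is realised by matter obeying the dominant energy condition, but perfect fluids are excluded.
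\end{abstract}

\maketitle

\section{Introduction}

The field outside a static cylinder is given by the metric of Levi-Civita \cite{LC}, whose parameter $\sigma$ approximates the mass per unit length when it is small. Linet \cite{Linet} and Tian \cite{Tian} added a cosmological constant $\Lambda$. When $\Lambda>0$, their solution generally has two curvature singularities a finite distance apart. Griffiths and Podolsk\'y \cite{GP} argued that its symmetry is then toroidal, and extended it to $D$ dimensions. Taking $0\le\sigma\le\frac14$, they also replaced either singularity of the four-dimensional metric by part of the Einstein static universe. That matching is possible at only one radius, so it cannot remove both singularities and leave a vacuum between the sources.

Other known sources include shells \cite{ZB}, elastic matter \cite{elastic} and conformally flat anisotropic fluids \cite{BSMS1} (see \cite{BSW} for a review). The closest work to the present one is that of Brito, da Silva, Mena and Santos \cite{BSMS2}. For $0<\sigma<\frac14$, they obtained the first non-singular model, with an anisotropic fluid on one side and the Einstein universe on the other. The dust in that model must have exactly the density $\Lambda/4\pi$. The same range of $\sigma$ is singled out by the behaviour of geodesics \cite{BSMS2,TZ}. However, these results do not show whether two ordinary fluid bodies can serve as sources, as they can in spherical symmetry \cite{BF,FG}. Nor do they show whether other values of $\sigma$ are impossible, or what happens when $D>4$.

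This paper answers these three questions. Denote by $k_0$ the Kasner exponent of the time direction, and by $k_1,\dots,k_{D-2}$ those of the angles. It will be shown that a regular completion obeying the null energy condition exists, for suitable conicity parameters, if and only if the angles can be labelled so that
\begin{equation}
 k_1\le k_0\le k_2, \qquad k_3=\dots=k_{D-2}=k_0 .
 \label{main}
\end{equation}
For $D=4$ this means $0\le\sigma\le\frac14$. The sources need have no spatial symmetry. Their topology is arbitrary for $D=4$, while for $D\ge5$ they are assumed to be solid tori.

Fluid interiors are described first, explicitly and then for a general equation of state. In four dimensions, they are matched to both ends of the Linet--Tian solution, and the limiting cases are treated. Arbitrary static sources are then shown to allow no other values of $\sigma$. Finally, both parts of the argument are extended to higher dimensions.

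\section{Toroidal fluid interiors}
\label{interiors}

To avoid repeating calculations later, we put $n=D-3$ and keep $n$ arbitrary. The four-dimensional case is $n=1$. Consider the metric
\begin{equation}
 \d s^2=N^2\Big(-\d t^2+\sum_{j=3}^{D-2}C_j^2\,\d\phi_j^2\Big)+\d r^2+a^2\d\psi^2+b^2\d\phi^2 ,
 \label{int}
\end{equation}
where $N$, $a$, $b$ depend on $r$, all angles have period $2\pi$, and the sum is absent if $n=1$. Let $T^\mu{}_\nu$ be diagonal, with eigenvalue $p$ in the directions $r,\psi,\phi$ and eigenvalue $-\mu$ in the remaining $n$ directions. For $n=1$ this is a perfect fluid. For $n>1$ there is also a tension $\mu$ along each extra circle. The dominant energy condition holds whenever $0\le p\le\mu$.

The field equations are $G_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi T_{\mu\nu}$. We require a regular axis at $r=0$, where $b=0$ and $b'=1$. Values there carry a subscript $c$. Define
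\begin{equation}
 W=\frac{N^nab}{N_c^na_c}, \qquad \beta^2=\frac{(n+2)\Lambda}{2(n+1)}, \qquad \gamma_*=\frac{n+4}{n}.
\end{equation}
The mixed Ricci component belonging to any scale factor $f=N,a,b$ is $-(Wf'/f)'/W$. Equality of the $\psi$ and $\phi$ components therefore gives $W(\log b/a)'=1$, and we may introduce functions $x$ and $y$ by
\begin{equation}
 \frac{N'}{N}=\frac{y}{W}, \qquad \frac{a'}{a}=\frac{y-x}{W}, \qquad \frac{b'}{b}=\frac{y+1-x}{W}.
 \label{logder}
\end{equation}
The other tangential equations, the definition of $W$ and the conservation law become
\begin{subequations}\label{system}
\begin{align}
 x'&=8\pi(\mu+p)\,W, \label{xeq}\\
 (n+1)\,y'&=\big[\,8\pi(\mu+3p)-2\Lambda\,\big]\,W, \label{yeq}\\
 W'&=1-2x+(n+2)\,y, \label{Weq}\\
 p'&=-n(\mu+p)\,y/W, \label{peq}
\end{align}
\end{subequations}
with $W=x=y=0$ on the axis. In particular,
\begin{equation}
 W''=\Big[\frac{8\pi n}{n+1}\,(\gamma_*p-\mu)-4\beta^2\Big]W .
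 \label{W2}
\end{equation}
The one remaining field equation, that for $G^r{}_r$, is
\begin{equation}
 (n+1)\,y\,\big[1-2x+\tfrac12(n+2)y\big]=x(1-x)+(8\pi p-\Lambda)W^2 .
 \label{conA}
\end{equation}
By (\ref{Weq}), it can also be written as
\begin{equation}
 W'^2+4\beta^2W^2+\frac{2n}{n+1}\,x(1-x)-16\pi\,\frac{n+2}{n+1}\,pW^2=1 .
 \label{conB}
\end{equation}
The left side of (\ref{conB}) has zero derivative by (\ref{system}) and (\ref{W2}), and equals 1 on the axis. It is thus enough to solve (\ref{system}). The constants $N_c$ and $a_c$ remain free and do not affect $b$. The surface of the body is where $p=0$, and the value of $x$ there will be called $m$.

Equation (\ref{W2}) is elementary for the equation of state
\begin{equation}
 \mu=\mu_0+\gamma_*\,p, \qquad 4\pi\mu_0>\Lambda .
 \label{EvansEOS}
\end{equation}
For $n=1$ this is the relation $\mu=\mu_0+5p$, for which Evans \cite{Evans} found exact cylinders with $\Lambda=0$. Since $\Lambda$ can be absorbed into $\mu$ and $p$, the following local metric is not claimed to be new when $n=1$. Put
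$$ \omega^2=\beta^2+\frac{2\pi n\mu_0}{n+1}, \qquad q=\frac{\sqrt{4\pi\mu_0}}{\omega}, \qquad F=\cos^2\omega r+v^2\sin^2\omega r, $$
where $v$ is a constant. The inequality in (\ref{EvansEOS}) is equivalent to $q>1$. The solution is
\begin{equation}
 N=N_c\,F^{\frac1{n+2}}, \qquad a=a_c\,F^{-\frac{n}{2(n+2)}}\cos\omega r, \qquad
 b=F^{-\frac{n}{2(n+2)}}\,\frac{\sin\omega r}{\omega}, \qquad
 4\pi(\mu+p)=\frac{\omega^2v^2}{F^2}.
 \label{exact}
\end{equation}
Indeed, these expressions give
$$ W=\frac{\sin2\omega r}{2\omega}, \qquad x=\frac{v^2\sin^2\omega r}{F}, \qquad y=\frac{(v^2-1)\sin^22\omega r}{2(n+2)F}, $$
which satisfy (\ref{xeq}), (\ref{Weq}) and (\ref{W2}), and hence (\ref{yeq}). Equation (\ref{peq}) holds because $\mu+p=\mu_0+2(n+2)p/n$ is proportional to $N^{-2(n+2)}$. The case $n=v=q=1$ is the Einstein static universe.

The pressure vanishes where $F=v/q$. Since $1/F=1-x+x/v^2$, this occurs at $x=m$ when $(1-m)v^2-qv+m=0$. For $0<m<1$, this quadratic is negative at $v=1$, so it has exactly one root $v>1$. This root and the radius $r_s$ of the body are given by
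\begin{equation}
 v=\frac{q+\sqrt{q^2-4m(1-m)}}{2(1-m)}, \qquad \tan\omega r_s=\frac1v\sqrt{\frac{m}{1-m}} .
 \label{vm}
\end{equation}
Every $m\in(0,1)$ is therefore attained, with a pressure that decreases monotonically from the axis to the surface.

\section{General equations of state}
\label{general}

Now let $\mu(p)$ be any smooth function on $p\ge0$ such that, for some constants $\mu_1$ and $\gamma$,
\begin{equation}
 \frac{\Lambda}{4\pi}<\mu(p)\le\mu_1+\gamma\,p, \qquad 0\le\gamma\le\gamma_* .
 \label{EOS}
\end{equation}
In four dimensions, examples are the incompressible fluid $\mu=\mu_0$ and the bag model $\mu=\mu_0+3p$, with any $\mu_0>\Lambda/4\pi$. Existence of fluid cylinders with $\Lambda=0$ was proved in \cite{BLSZ}, and we treat the axis in the manner of that paper and of \cite{RS}. What is needed in addition is the range of $m$.

Extend $\mu$ smoothly to slightly negative $p$, and put $\xi=r^2$, $W=r\hat W$, $x=\xi\hat x$, $y=\xi\hat y$. With $I_j[f](\xi)=\int_0^1\tau^jf(\tau^2\xi)\,\d\tau$, the system (\ref{system}) reads
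\begin{align*}
 \hat x&=I_1\big[8\pi(\mu+p)\hat W\big], &
 (n+1)\hat y&=I_1\big[(8\pi(\mu+3p)-2\Lambda)\hat W\big], \\
 \hat W&=1+\xi\,I_2\big[(n+2)\hat y-2\hat x\big], &
 p&=p_c-n\,\xi\,I_1\big[(\mu+p)\hat y/\hat W\big].
\end{align*}
On a short interval of $\xi$, this defines a contraction on continuous pairs $(\hat W,p)$ near $(1,p_c)$, locally uniformly in $p_c$. There is thus a unique local solution, which depends continuously on $p_c\ge0$. It is smooth in $\xi$, because the identity $2\,\partial_\xi(\xi I_j[f])=f-(j-1)I_j[f]$ gains one derivative at each iteration. Hence $N$, $a$ and $b/r$ are smooth functions of $r^2$, and the metric is smooth on the axis.

Take $p_c>0$. As long as $W>0$, $p\ge0$ and $x\le1$, the functions $x$ and $y$ increase and $p$ decreases. Moreover,
\begin{equation}
 0<(n+1)\,y\le3x, \qquad |W'|\le6, \qquad W\le6r .
 \label{bounds}
\end{equation}
Suppose that neither $p=0$ nor $x=1$ is reached at a finite radius with $W>0$. Then $W\to0$ at the end of the interval of existence. (If that interval is infinite, this follows because $W'$ is bounded and $x'\ge2\Lambda W$ makes $W$ integrable.) The monotone functions $x$ and $y$ have limits, with $y>0$. In the limit, (\ref{conA}) gives $1-2x+\frac12(n+2)y\ge0$, so $W'$ has a positive limit. This is impossible for a positive function that tends to zero.

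There is therefore a first radius $r_e$ at which $p=0$ or $x=1$, and $W(r_e)>0$. Put $m(p_c)=x(r_e)$. Since $p'<0$ and $x'>0$ there, both $r_e$ and $m(p_c)$ are continuous in $p_c$. The solution with $p_c=0$ has $p<0$ for all small $r>0$, so $r_e\to0$ and $m(p_c)\to0$ as $p_c\to0$.

It remains to consider $p_c\to\infty$. All the following estimates are for $r\le r_e$. Using $p\ge(\mu+p-\mu_1)/(1+\gamma)$ in (\ref{W2}) gives
$$ W''\ge c\,x'-K^2W, \qquad c=\frac{n(\gamma_*-\gamma)}{(n+1)(1+\gamma)}\ge0, $$
where $K>0$ does not depend on $p_c$. Integrating with (\ref{bounds}), we obtain
\begin{equation}
 W'\ge1+c\,x-3K^2r^2 ,
 \label{Wlower}
\end{equation}
and hence $W\ge r/2$ for $r\le r_0=1/(3K)$.

Let $l=(8\pi p_c)^{-1/2}$ and $r_1=l/30$, and take $p_c\ge\mu_1$ so large that $r_1<r_0$. As $\gamma\le5$, we have $\mu+p\le7p_c$. For $r\le r_0$, equations (\ref{xeq}) and (\ref{peq}) then give in turn
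$$ x\le21\,r^2/l^2, \qquad p\ge p_c\,(1-441\,r^2/l^2). $$
Thus $r_e>r_1$, and $p\ge p_c/2$ on $[0,r_1]$. A second use of (\ref{xeq}) gives $x(r_1)\ge x_1=1/7200$.

Next put $r_2=\sqrt{r_0r_1}$, so that $r_2\to0$ and $r_2/r_1\to\infty$. Suppose that $m(p_c)<1$, in which case $p(r_e)=0$. There is then a radius $\bar r\le r_e$ in $[r_1,r_2]$ at which
$$ 8\pi pW^2\le\frac{6}{\log(r_2/r_1)} . $$
If $r_e\le r_2$, we can take $\bar r=r_e$. Otherwise, the claim follows from $1\ge x(r_2)\ge\int_{r_1}^{r_2}8\pi pW^2\,\d r/(6r)$. Evaluating (\ref{conB}) at $\bar r$ and using (\ref{Wlower}), we find that
$$ 0\le\frac{2n}{n+1}\,x_1\,\big(1-x(\bar r)\big)\le-2c\,x_1+o(1) \qquad \hbox{as } p_c\to\infty . $$
Since $m(p_c)\ge x(\bar r)$, it follows that $m(p_c)\to1$. If $c>0$ the inequality eventually fails, so $m(p_c)=1$ for all large $p_c$. At the least $p_c$ with $m(p_c)=1$, we still have $p(r_e)=0$ by continuity.

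Consequently, {\em for any equation of state satisfying (\ref{EOS}) and any $m\in(0,1)$, there is a regular body, with positive pressure inside, on whose surface $p=0$, $x=m$ and $y>0$. If $\gamma<\gamma_*$, this also holds for $m=1$.}

The constant $\gamma_*$ cannot be increased in this statement. To see this, take $\mu=\mu_0+\gamma p$ with $\gamma>\gamma_*$ and $\lambda=\Lambda/(4\pi\mu_0)\le\frac12$. Dividing (\ref{yeq}) by (\ref{xeq}) shows that $\theta=(n+1)y/x$ satisfies
$$ \frac12\le\theta\le\frac{\gamma+3}{\gamma+1}<\theta_*=\frac{2(n+1)}{n+2}. $$
Hence $W'\le1$, and (\ref{xeq}) gives $\Lambda W^2\le\lambda x$. On the surface, (\ref{conA}) then requires that
$$ \theta\,(1-2m+m\theta/\theta_*)-(1-m)\ge-\lambda . $$
At $m=1$ the left side is negative throughout the above closed range of $\theta$. All $m$ near 1 are therefore excluded when $\lambda$ is small.

\section{The Linet--Tian solution}
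\label{LTsec}

In four dimensions $\beta=\frac12\sqrt{3\Lambda}$. After constant rescalings, the vacuum metric in the form of \cite{GP} is
\begin{equation}
 \d s^2=\d\rho^2+\cos^{4/3}\!\beta\rho\,\Big(-\tan^{2k_0}\!\beta\rho\;\d t^2+B^2\tan^{2k_1}\!\beta\rho\;\d\psi^2+C^2\tan^{2k_2}\!\beta\rho\;\d\phi^2\Big),
 \label{LT}
\end{equation}
where $0<\rho<\pi/(2\beta)$, the constants $B$ and $C$ are conicity parameters, and
$$ k_0=\frac{2\sigma}{\Sigma}, \qquad k_1=\frac{2\sigma(2\sigma-1)}{\Sigma}, \qquad k_2=\frac{1-2\sigma}{\Sigma}, \qquad \Sigma=1-2\sigma+4\sigma^2 . $$
The substitution $\sigma\to1/(4\sigma)$ only exchanges the two angles, so we may assume that $|\sigma|\le\frac12$.

By a {\em regular completion} of this metric we mean a static space-time $-N^2\d t^2+g$ on $\mathbb{R}\times M$ with the following properties. The manifold $M$ is closed and connected, $N>0$, and $N$ and $g$ have Lipschitz first derivatives. Further, $M$ consists of a region $\rho_-\le\rho\le\rho_+$ of (\ref{LT}), with $\rho_-<\rho_+$, and two compact pieces $M_-$ and $M_+$, each bounded by the corresponding torus $\rho=\rho_\pm$. These pieces will be called the sources. The definition allows jumps in the density, but no shells, conical singularities or horizons.

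For $0\le\sigma\le\frac14$, introduce
\begin{equation}
 \delta=k_2-k_1=\frac{1-4\sigma^2}{\Sigma}, \qquad m=\frac{k_0-k_1}{k_2-k_1}=\frac{4\sigma(1-\sigma)}{1-4\sigma^2}.
 \label{mdef}
\end{equation}
Here $m$ increases from 0 to 1 with $\sigma$. In the variables (\ref{logder}), with derivatives taken with respect to $\rho$, the vacuum solution has
\begin{equation}
 W=\frac{\sin2\beta\rho}{2\beta\delta}, \qquad x=m, \qquad (n+2)\,y=\frac{\cos2\beta\rho}{\delta}-1+2m, \qquad
 \frac1{\delta^2}=1-\frac{2n}{n+1}\,m(1-m),
 \label{vac}
\end{equation}
with $n=1$. For $0<m<1$, the function $y$ changes sign once, from positive to negative, at the radius $\rho_*$ given by
\begin{equation}
 \cos2\beta\rho_*=\delta\,(1-2m).
\end{equation}
This is where $N$ is greatest. It is also the radius at which the Einstein universe was attached in \cite{GP}.

We will also use the invariance found in \cite{GP}. Replacing $\rho$ by $\tilde\rho=\pi/(2\beta)-\rho$ and exchanging $\psi$ with $\phi$ preserves the form of the metric. In the present variables, it leaves $W$ and $\delta$ unchanged and sends
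\begin{equation}
 m\to1-m, \qquad y\to-y .
 \label{dual}
\end{equation}

\section{Matching conditions}
\label{matching}

Let $0<m<1$. Take a body from Section~\ref{interiors} or~\ref{general} with $x=m$ on its surface $r=r_-$. It joins the vacuum without a shell if $N$, $a$, $b$ and their logarithmic derivatives are continuous.

On the surface, (\ref{conB}) and the last relation in (\ref{vac}) give $W'^2+4\beta^2W^2=\delta^{-2}$. As $W>0$, there is a unique $\rho_-\in(0,\pi/(2\beta))$ such that
\begin{equation}
 \sin2\beta\rho_-=2\beta\delta\,W(r_-), \qquad \cos2\beta\rho_-=\delta\,W'(r_-).
 \label{match}
\end{equation}
With this choice $W$, $W'$ and $x$ are continuous. By (\ref{Weq}) and (\ref{vac}), so is $y$, and hence so are all the derivatives (\ref{logder}). Continuity of $N$ and $a$ is obtained by choosing $N_c$ and $a_c$. Continuity of $b$, whose surface value we denote by $b_-$, determines $C$.

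At the other end, we apply (\ref{dual}) and attach in the same way a body with $x=1-m$ on its surface $r=r_+$. In this body it is the $\psi$-circle that shrinks to a point, and its radius $b_+$ on the surface determines $B$. Thus
\begin{equation}
 C=\frac{b_-}{\cos^{2/(n+2)}\!\beta\rho_-\,\tan^{k_2}\!\beta\rho_-}, \qquad
 B=\frac{b_+}{\cos^{2/(n+2)}\!\beta\rho_+\,\tan^{k_1}\!\beta\rho_+}.
 \label{BC}
\end{equation}
The two matchings do not conflict, since each body fixes one conicity parameter and accommodates the other through its free constant $a_c$. Moreover, each has $y>0$ on its surface with respect to its own outward direction. It follows that
$$ \rho_-<\rho_*<\rho_+ , $$
so a vacuum region remains between them. The two solid tori have complementary contractible circles, and so $M$ is a three-sphere in which the axes form a Hopf link.

We conclude that {\em for every $\sigma\in(0,\frac14)$ and every equation of state satisfying (\ref{EOS}), the Linet--Tian solution with the conicity parameters (\ref{BC}) has a regular completion by two linked tori of that perfect fluid.} The two bodies may equally be given different equations of state.

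For $\mu=\mu_0+5p$, the whole space-time is elementary. The constants $v_-,r_-$ are given by (\ref{vm}), and $v_+,r_+$ by the same expressions with $1-m$ in place of $m$. Then
\begin{equation}
 \cos2\beta\rho_\pm=\mp\,\delta\cos2\omega r_\pm, \qquad
 b_\pm=\Big(\frac{q}{v_\pm}\Big)^{\frac{n}{2(n+2)}}\,\frac{\sin\omega r_\pm}{\omega}.
 \label{explicit}
\end{equation}
For example, two identical bodies have $m=\frac12$, that is $\sigma=1-\frac12\sqrt3$. If $4\pi\mu_0=\frac{25}{13}\Lambda$, then $q=\frac54$, $v_\pm=2$ and $8\pi p_c=\Lambda$. The vacuum in this case is the region $|\cos\sqrt{3\Lambda}\,\rho|\le\frac25\sqrt3$.

The parameter $m$ has a direct meaning. Let $L=2\pi a_c$ be the length of the axis of a body, and define its mass per unit length as ${\cal M}=(N_cL)^{-1}\int(\mu+p)N\,\d V$, where $\d V$ is the proper volume element. By (\ref{xeq}), $4{\cal M}$ is the surface value of $x$. For any equation of state, therefore,
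\begin{equation}
 {\cal M}_-=\frac{\sigma(1-\sigma)}{1-4\sigma^2}, \qquad {\cal M}_-+{\cal M}_+=\frac14 .
 \label{sumrule}
\end{equation}
The first of these expressions was found for dust in \cite{GP}.

\section{The limiting cases $\sigma=0$ and $\sigma=\frac14$}
\label{limits}

These two cases are exchanged by (\ref{dual}), so it suffices to take $m=1$. Then $\delta=1$ and $k_0=k_2=k_1+1=2/(n+2)$. In terms of $\tilde\rho$, the scale factors of the vacuum metric are
$$ N=\cos^{2/(n+2)}\!\beta\tilde\rho, \qquad a=BN\tan\beta\tilde\rho, \qquad b=CN . $$
For $B=1/\beta$, the end $\tilde\rho=0$ is a smooth axis, and a neighbourhood of it serves as $M_+$.

The other end is singular. However, if $\gamma<\gamma_*$ in (\ref{EOS}), Section~\ref{general} supplies a body with $m=1$. This is attached using (\ref{match}) and the first of (\ref{BC}). Thus, {\em for $\sigma=0$ or $\frac14$, there is a regular completion containing just one fluid torus in an otherwise empty three-sphere.} The fluid may, for instance, be incompressible with any density greater than $\Lambda/4\pi$. With $\mu=\mu_0+3p$, the dominant energy condition holds and the speed of sound is less than that of light.

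\section{Sources without symmetry}
\label{nosym}

We now consider an arbitrary regular completion, assuming only the null energy condition $T_{\mu\nu}\ell^\mu\ell^\nu\ge0$ almost everywhere. The dimension is again kept general. In this section and the next, norms and covariant derivatives refer to the optical metric $h=N^{-2}g$, and $U=\log N$. For a unit vector $e$, the vector $\ell=\partial_t+e$ is null. The conformal transformation of the Ricci tensor gives
\begin{equation}
 8\pi\,T_{\mu\nu}\ell^\mu\ell^\nu=S(e,e), \qquad S={\rm Ric}_h-(D-2)\big(\nabla^2U-\d U\otimes\d U\big).
\end{equation}
The assumption is therefore that $S\ge0$. This is the condition $CD(0,1)$, for which Wylie \cite{Wylie} proved a splitting theorem and bounds on the first Betti number $b_1$. Its relation to static space-times is used in \cite{BoFo}. The argument below combines the weighted harmonic forms of \cite{Lott} with Wylie's observation that a Bochner inequality survives when the Hessian has a null direction.

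Let $X$ be either $M$ or one of $M_\pm$. By enlarging $M_\pm$ slightly into the vacuum, we may assume that the metric is smooth near $\partial X$. Denote the outward unit normal by $\nu$ and the second fundamental form by ${\rm II}(Y,Y)=\langle\nabla_Y\nu,Y\rangle$. Minimising $\int_X|\alpha|^2N^{D-2}\,\d V_h$ in any class of $H^1(X;\mathbb{R})$ gives a unique closed 1-form $\alpha$ with
\begin{equation}
 {\rm div}\,(N^{D-2}\alpha)=0, \qquad \alpha(\nu)=0 \ \hbox{ on } \partial X .
 \label{harm}
\end{equation}
Such forms will be called harmonic. They make up a vector space of dimension $b_1(X)$. Locally $\alpha=\d f$ with ${\cal L}f=0$, where ${\cal L}=\Delta+(D-2)\langle\nabla U,\nabla\,\cdot\,\rangle$. Since ${\cal L}$ has Lipschitz coefficients, $f$ has three weak derivatives that are locally integrable to every power (\cite{GT}, Theorems 8.8 and 9.19). The following identities therefore hold almost everywhere.

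Put $Z=|\alpha|^2$ and $w=\langle\d U,\alpha\rangle$, so that ${\rm tr}\,\nabla\alpha=-(D-2)w$. Bochner's formula is
$$ \tfrac12{\cal L}Z=|\nabla\alpha|^2-(D-2)w^2+S(\alpha,\alpha). $$
Where $Z>0$, let $\Pi=h-\alpha\otimes\alpha/Z$, which is a projector of rank $D-2$. Since $\nabla\alpha(\alpha,\alpha)=\frac12\langle\alpha,\d Z\rangle$, we have
$$ |\nabla\alpha+w\Pi|^2=|\nabla\alpha|^2-(D-2)w^2-\frac wZ\,\langle\alpha,\d Z\rangle . $$
Combining these gives
\begin{equation}
 \tfrac12{\cal L}Z-\frac wZ\,\langle\alpha,\d Z\rangle=|\nabla\alpha+w\Pi|^2+S(\alpha,\alpha)\ge0 .
 \label{Bochner}
\end{equation}
The coefficient $w\alpha/Z$ is bounded by $|\d U|$. On the boundary, $\alpha$ is tangential and $\nabla\alpha$ is symmetric, so
\begin{equation}
 \partial_\nu Z=2(\nabla_\alpha\alpha)(\nu)=-2\,{\rm II}(\alpha,\alpha).
 \label{bdy}
\end{equation}

Suppose now that $\partial X$ is empty or that ${\rm II}\ge0$. If $Z$ were not constant, the strong maximum principle would confine its maximum to the boundary, and Hopf's lemma would give $\partial_\nu Z>0$ there (\cite{GT}, Theorem 9.6 and Lemma 3.4). This contradicts (\ref{bdy}). Hence $Z$ is constant, and every non-zero harmonic form satisfies
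\begin{equation}
 \nabla\alpha=-w\,\Pi, \qquad S(\alpha,\alpha)=0, \qquad {\rm II}(\alpha,\alpha)=0 \ \hbox{ on } \partial X .
 \label{rigid}
\end{equation}
In particular, a harmonic form that vanishes at one point vanishes everywhere. Evaluating at a boundary point shows that
\begin{equation}
 b_1(M_\pm)\le\dim\ker{\rm II} \qquad \hbox{whenever } {\rm II}\ge0 \hbox{ on } \partial M_\pm .
 \label{betti}
\end{equation}

In the Linet--Tian region, the optical radii of the circles are proportional to $\tan^{k_i-k_0}\beta\rho$. The principal curvatures of $\partial M_\pm$ are thus
\begin{equation}
 \mp\,\frac{2\beta N}{\sin2\beta\rho_\pm}\,(k_i-k_0), \qquad i\ge1 .
 \label{curv}
\end{equation}
In four dimensions, $k_1-k_0=-4\sigma(1-\sigma)/\Sigma$ and $k_2-k_0=(1-4\sigma)/\Sigma$. If $\sigma<0$, both are positive and (\ref{betti}) gives $b_1(M_-)=0$. If $\frac14<\sigma\le\frac12$, both are negative and $b_1(M_+)=0$. But the Euler characteristic of a compact three-manifold is half that of its boundary. For a connected manifold bounded by a torus, this gives $1-b_1+b_2=0$, so that $b_1\ge1$. Both cases are therefore impossible.

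Together with Sections~\ref{matching} and~\ref{limits}, this proves that {\em the metric (\ref{LT}) with $|\sigma|\le\frac12$ has, for some $B$ and $C$, a regular completion obeying the null energy condition if and only if $0\le\sigma\le\frac14$. In that range, a perfect fluid obeying the dominant energy condition is always sufficient.} The bound $\sigma\le\frac14$ comes entirely from the second source, which is absent when $\Lambda=0$.

\section{Extension to higher dimensions}

The $D$-dimensional vacuum solution of \cite{GP} is
\begin{equation}
 \d s^2=\d\rho^2+\cos^{4/(D-1)}\!\beta\rho\,\Big(-\tan^{2k_0}\!\beta\rho\;\d t^2+\sum_{i=1}^{D-2}C_i^2\tan^{2k_i}\!\beta\rho\;\d\phi_i^2\Big), \qquad \sum_{i=0}^{D-2}k_i=\sum_{i=0}^{D-2}k_i^2=1 .
 \label{LTD}
\end{equation}
Its exponents range over a sphere of dimension $D-3$. Regular completions are defined as in Section~\ref{LTsec}.

Suppose first that (\ref{main}) holds. The metric then has the form (\ref{int}), with $\phi_1=\psi$, $\phi_2=\phi$, $C_1=B$ and $C_2=C$. The exponents cannot all be equal, so $\delta=k_2-k_1>0$ and $m=(k_0-k_1)/\delta\in[0,1]$. The constraints on the exponents become
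$$ (n+2)k_0+(1-2m)\delta=1, \qquad n+1=\sum_{i<j}(k_i-k_j)^2=\delta^2\big[1+nm^2+n(1-m)^2\big]. $$
These determine the exponents from $m$, and give exactly the relations (\ref{vac}). The reflection $\rho\to\tilde\rho$ sends each $k_i$ to $2/(n+2)-k_i$, so (\ref{dual}) also remains valid. The constructions of Sections~\ref{matching} and~\ref{limits} used nothing else about the vacuum. They therefore give a regular completion on $S^3\times T^{D-4}$ for every $m\in[0,1]$. For the whole range we may take $\mu=\mu_0+\gamma p$ with $1\le\gamma<\gamma_*$, which obeys the dominant energy condition. For $0<m<1$, the choice $\gamma=\gamma_*$ does so too, and gives the elementary solution (\ref{exact}), (\ref{vm}), (\ref{BC}), (\ref{explicit}).

Conversely, consider any regular completion that obeys the null energy condition and in which each of $M_\pm$ is diffeomorphic to a solid torus, the product of a disc with $T^{D-3}$. Their metrics and the way in which they are attached are arbitrary. Each $H^1(M_\pm;\mathbb{R})$ restricts onto a hyperplane in $H^1(T^{D-2};\mathbb{R})$. By the Mayer--Vietoris sequence, every class in the intersection of these hyperplanes extends to $M$. Hence
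\begin{equation}
 b_1(M_\pm)=D-3, \qquad b_1(M)\ge D-4 .
 \label{topology}
\end{equation}

Let $\alpha$ be a harmonic form on $M$, normalised so that $Z=1$. In the interior of the vacuum region, where it is smooth, write
$$ h=\d z^2+\sum_iA_i^2\,\d\phi_i^2, \qquad \alpha=\chi\,\d z+\sum_i\alpha_iA_i\,\d\phi_i, $$
with $\d z=\d\rho/N$ and $A_i=C_i\tan^{k_i-k_0}\beta\rho$. The first equation in (\ref{rigid}) is
\begin{equation}
 \nabla\alpha=-\langle\d U,\alpha\rangle\,(h-\alpha\otimes\alpha).
 \label{transport}
\end{equation}
With a dot for $\partial_z$, its components include
\begin{equation}
 \dot\chi=-\dot U\chi(1-\chi^2), \qquad \dot\alpha_i=\dot U\chi^2\alpha_i, \qquad
 \partial_{\phi_i}\chi=(\dot A_i+\dot U\chi^2A_i)\,\alpha_i .
 \label{components}
\end{equation}

Any torus of constant $\rho$ bounds a compact region, so (\ref{harm}) shows that $\chi$ has zero mean on it. Thus $\chi$ vanishes at some point. By the first of (\ref{components}), it vanishes on the whole radial line through that point, and by the second each $\alpha_i$ is constant on this line. Differentiating the first equation with respect to $\phi_i$ shows that $N\partial_{\phi_i}\chi$ is also constant on the line. However, the third equation gives
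$$ N\partial_{\phi_i}\chi=\alpha_iN^2\,\frac{\d A_i}{\d\rho}
 =\beta C_i\,\alpha_i\,(k_i-k_0)\,(\cos\beta\rho)^{-2(D-3)/(D-1)}\,(\tan\beta\rho)^{k_0+k_i-1}. $$
The exponent of the cosine is non-zero, so this is constant on an interval only if $\alpha_i(k_i-k_0)=0$.

On this line, then, $\alpha$ agrees with a constant combination of those $\d\phi_i$ for which $k_i=k_0$. Such a combination is parallel and orthogonal to $\d U$, so it too solves (\ref{transport}). Along any curve, (\ref{transport}) is an ordinary differential equation. The two forms therefore agree throughout the vacuum region. Since a harmonic form is determined by its value at one point, at least $b_1(M)\ge D-4$ of the angular exponents are equal to $k_0$.

Label the other two so that $k_1\le k_2$. If $k_1>k_0$, then (\ref{curv}) shows that $\partial M_-$ has ${\rm II}\ge0$ with a kernel of dimension $D-4$. This contradicts (\ref{betti}) and (\ref{topology}). If $k_2<k_0$, the same contradiction arises for $M_+$. Thus, {\em the metric (\ref{LTD}) has, for some $C_i$, a regular completion by two solid tori obeying the null energy condition if and only if its exponents can be labelled to satisfy (\ref{main}).}

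Finally, some anisotropy is unavoidable in such a completion when $D\ge5$. In this case $b_1(M)\ge1$, so (\ref{rigid}) gives a null vector with $T_{\mu\nu}\ell^\mu\ell^\nu=0$ at almost every point. For a perfect fluid this forces $\mu+p=0$, so that $T_{\mu\nu}=p\,g_{\mu\nu}$. The contracted Bianchi identity, which holds in the sense of distributions, then makes $p$ constant. As $p$ vanishes in the vacuum region, the whole space-time is empty. But the vacuum equation $\Delta_gN=-2\Lambda N/(D-2)$ has no positive solution on a closed manifold, as is seen by integrating it. Hence {\em for $D\ge5$, no such completion has perfect fluid sources.}

\section{Conclusions}

The range $0\le\sigma\le\frac14$ was adopted in \cite{GP} by analogy with the Levi-Civita solution. It has been shown here to be exactly the range in which the Linet--Tian solution with $\Lambda>0$ has a regular completion obeying the null energy condition, whatever the shape, topology or composition of the sources.

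Within this range, neither the anisotropic stresses nor the finely tuned dust of \cite{BSMS2} are needed. For $0<\sigma<\frac14$, the vacuum is the field between two linked tori of perfect fluid, whose masses per unit length obey (\ref{sumrule}). At the ends of the range it is the field of a single torus. In higher dimensions, sources that are solid tori exist only for the one-parameter family (\ref{main}), and they cannot be perfect fluids.

Three questions have not been settled. The classification concerns the exponents, and the full set of attainable conicity parameters has not been found. For $D\ge5$, sources of other topology might allow further exponents. Lastly, perturbations of the singular vacuum solution have been studied in \cite{Gleiser}, but the stability of the regular space-times given here remains to be examined.

\end{document}
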